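\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\E{\mathbb E}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\s{\sigma}\def\a{\alpha}\def\k{\kappa}\def\e{\varepsilon}\def\de{\delta}
\def\vp{\varphi}\def\Ga{\Gamma}\def\La{\Lambda}\def\LL{\mathcal L}
\def\d{{\rm d}}\def\one{\mathbf 1}\def\bw{\bar w}\def\Per{{\rm Per}}

\begin{document}
\title[A phase transition for isolated nodes in weighted RCMs]{A first-order phase transition for isolated nodes in weighted random connection models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the upper large deviations of the number of isolated nodes in a weighted random connection model with large mean degree have a first-order phase transition, in every dimension $d\ge2$ and for every integrable power-law decay of the profile.
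For polynomial and stretched exponential left tails of the weights, the rate function is asymptotically Poissonian up to a critical density set by the left tail.
It is then exactly affine on an interval, along which the isolated nodes condense in a region almost free of other nodes.
The transition also occurs for lower-bounded weights, including the unweighted model.
The proofs combine an entropy inequality for gluing configurations with a multiscale selection of contours, and need neither a symmetry nor a cluster expansion.
\end{abstract}
\maketitle

\section{Introduction}

An isolated node is the simplest kind of failure in a spatial network. In a well-connected network such failures are rare, and one would like to know how likely it is that many occur together, and what causes them to do so.

The classical answer is that isolated nodes occur independently. Penrose~\cite{Pen} proved Poisson approximation for fixed-degree nodes in inhomogeneous random connection models (RCMs), and Iyer and Jhawar~\cite{IJ} treated the scale-free RCM. Hirsch, Jahnel, Jhawar and Juh\'asz~\cite{HJJJ} obtained a Poisson process limit in the weighted RCM of~\cite{GLM}, and found that the scaling is governed by the left tail of the weights. For Gilbert's graph with diverging mean degree, the Poisson picture extends to large deviations by a constant factor~\cite{HKO,HO}.

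In this paper, we determine where this picture ends and what replaces it. Let the nodes have intensity one and mean degree of order $\s$, and suppose for illustration that the weights satisfy $\P(W\le w)\asymp w^\rho$ near zero. Isolated nodes then have density $\mu\asymp\s^{-\rho}$ and weights of order $1/\s$. Raising their density to $y$ with independent nodes of this kind costs about $\log(y/\mu)$ per node. There is also a collective strategy, which is to clear a region and fill it with nodes of weight about $\s^{-1/(1+a)}$, where $a$ is the exponent of the kernel. Such nodes would have many neighbors elsewhere, but have few among themselves. Here the cost per node does not depend on $y$. We prove that the Poisson rate function is asymptotically correct up to $y\asymp\s^{\rho/(1+a)}\mu$, and that the collective strategy then takes over through a first-order phase transition. This transition is present at every fixed large $\s$, not just in the limit $\s\to\infty$. The mechanism differs from the localization of excess edges in a small ball found in~\cite{CH}.

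Tilting the graph by its number of isolated nodes gives a continuum Gibbs point process. First-order transitions for such processes are known for the Widom--Rowlinson model~\cite{Ru} and, without symmetry, for several finite-range models~\cite{BKL,LMP,HJLP,DR} and for a specially constructed potential of algebraic decay~\cite{OAI}. The closest of these are the asymmetric Widom--Rowlinson models of~\cite{BKL} and the saturated interactions of~\cite{DR}. Our process has no symmetry, its marks are unbounded, and we have no expansion for its condensed phase. Moreover, its interaction may decay like any power $r^{-s}$ with $s>d$, whereas Park's extension of Pirogov--Sinai theory on the lattice~\cite{Park} requires $s>3d+1$.

Our contributions are the following.
\begin{enumerate}
\item We prove that the limiting cumulant generating function of the number of isolated nodes has a kink, so that the rate function has an affine piece.
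\item For both families of left tails studied in~\cite{HJJJ}, we locate the transition and show that the Poisson rate function holds all the way up to it.
\item We show that the conditioned network separates into two phases, and we identify the weights in the condensed one.
\end{enumerate}

Section~\ref{sec:mod} introduces the model and states the main result under general assumptions on the left tail. Section~\ref{sec:exa} checks these assumptions for three families of weights, and Section~\ref{sec:proofs} contains the proofs.

\section{The weighted random connection model and main results}\label{sec:mod}

Let $d\ge2$ and let $\T_n$ be the flat cubic torus of dimension $d$ and volume $n$. Let $W>0$ have distribution function $F$. The nodes form a Poisson process on $\T_n\times(0,\infty)$ with intensity $\nu:=\d x\otimes F(\d w)$. We write $w_x$ for the weight of a node $x$ and $|x-y|$ for the distance between positions. Given the nodes, edges are drawn independently with probabilities
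\[
p(x,y):=\vp\Big(\frac{|B_{|x-y|}|}{\s\k(w_x,w_y)}\Big),\qquad \k(w,w'):=(w\wedge w')(w\vee w')^a,
\]
where $a>0$ and $|B_r|$ is the volume of a Euclidean ball of radius $r$. After a dilation, this is the model of~\cite{HJJJ} with $n=s$, $\s=sv_s$ and periodic boundary conditions. We assume throughout that, for some $\a>1$ and with $\beta:=\a(a\vee1)$,
\[
\vp(r)\asymp(1+r)^{-\a},\quad \sup\vp<1,\quad \int_0^\infty\vp(r)\,\d r=1,\quad \E[W^\beta]<\infty,\quad \P(W\ge1)>0 .
\]
The third and the last condition are normalizations. Let $D_n$ be the number of isolated nodes. With $h(w):=\E[\k(w,W)]$, the Mecke formula gives $\E[D_n]/n\to\mu:=\E[e^{-\s h(W)}]$.

\begin{lemma}[Rate function]\label{lem:rate}
For $\s>0$ and $\theta\ge0$, the limit $\La(\theta):=\lim_n n^{-1}\log\E[e^{\theta D_n}]$ exists and is finite. For $y>\mu$,
\[
-\lim_{n\to\infty}\frac1n\log\P(D_n\ge yn)=I(y):=\sup_{\theta\ge0}\big(\theta y-\La(\theta)\big).
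\]
\end{lemma}

The assumptions on the left tail involve the annealed hard-core pressure
\[
P_n(z):=\frac1n\log\E\Big[\sum_{A\text{ independent set}}z^{|A|}\Big].
\]
Clearing a region costs one per unit volume, and refilling it with non-adjacent nodes, each rewarded by a factor $z$, gains $P_n(z)$. The transition should therefore occur near $P_n(z)=1$. We require fugacities $z_-\le z_+$ around this point, weights $0<w_0\le w_1$ describing the condensate, and an auxiliary weight $\bw\in[w_0,1]$, all depending on $\s$. Put
\[
\ell:=\log z_+,\qquad \e:=z_+\P(W<w_0),\qquad M:=\s w_0\bw^{a\a}/\ell .
\]
We assume that, for some $\tau>0$ and as $\s\to\infty$,
\begin{enumerate}[label=\textbf{A.\arabic*},ref=A.\arabic*]
\item\label{A1} $z_-\ge\s^\tau$, $\ \limsup_nP_n(z_-)\le1/2$ and $\liminf_nP_n(z_+)\ge2$;
\item\label{A2} $\e\ell\to0$, $\ \s w_0^{1+a}\ge\ell^2\s^{-o(1)}$ and $\log(z_-F(w_1))\ge1\vee\tau(\s w_1^{1+a})^{1/2}$;
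\item\label{A3} $M^{-1}+M\,\P(W<\bw)+\ell^{-1}(w_0/\bw)^{a\wedge1}\le\s^{-\tau}$;
\item\label{A4} $\log(1/\mu)=o(\s w_0)$, and $\e^c\log(1/\mu)\to0$ for every $c>0$.
\end{enumerate}

\begin{theorem}[First-order phase transition]\label{thm:main}
Assume \ref{A1}--\ref{A3}. For every sufficiently large $\s$, there is $\theta_c$ with $z_-\le e^{\theta_c}-1\le z_+$ such that the one-sided derivatives $y_\pm:=\La'(\theta_c\pm)$ have the following properties, where $o(\cdot)$ in parts 1 and 2 refers to $\s\to\infty$.
\begin{enumerate}
\item We have $y_-=o(1/\ell)$ and $y_+\ge1/(4\ell)$. In particular, $\La$ is not differentiable at $\theta_c$, and
\[
I(y)=\theta_cy-\La(\theta_c)\qquad\text{for all }y\in[y_-,y_+].
\]
\item If also \ref{A4} holds, then $y_-=(1+o(1))e^{\theta_c}\mu$ and, uniformly in $y\in[\mu,y_-]$,
\[
I(y)=y\log(y/\mu)-y+\mu+o(y).
\]
\item Fix $\xi\in(0,1)$, let $\s\ge\s_0(\xi)$ and let $y\in[\xi/\ell,y_+]$. Conditionally on $D_n\ge yn$, with probability tending to one as $n\to\infty$, there is a union of cubes $U\subseteq\T_n$ of surface area $o(n)$ that contains at least $(1-\xi)D_n$ isolated nodes with weights in $[w_0,w_0\s^\xi]$, and at most $\xi|U|+o(n)$ non-isolated nodes.
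\end{enumerate}
\end{theorem}

The examples of Section~\ref{sec:exa} give the following scales. In each of them $\ell\asymp\theta_c$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{left tail}&\text{critical point}&w_0&\text{parts that apply}\\\hline
F(w)\asymp w^\rho&\theta_c=\frac\rho{1+a}\log\s+O(1)&\s^{-1/(1+a)-o(1)}&1,2,3\\
\log(1/F(w))\asymp w^{-\rho}&\theta_c\asymp\s^{\rho/(1+a+2\rho)}&\asymp\s^{-1/(1+a+2\rho)}&1,2,3\\
W\ge1&\theta_c\asymp\s^{1/2}&1&1,3
\end{array}
\]

We treat degree zero only, and we do not describe $I$ beyond $y_+$. Compared with~\cite{HJJJ}, we exclude $a=0$, slowly varying corrections to $\vp$, and $\sup\vp=1$, and for $a<1$ we need more moments of $W$. The condition $\sup\vp<1$ holds as soon as edges fail independently with some positive probability.

\section{Examples}\label{sec:exa}

We begin with two bounds on $P_n$. Below, $c,C>0$ denote constants that depend only on $d,a,\vp,F,\tau$, and $n$ is large in terms of $\s$. Put $u:=-\log(1-p)$. Since $\sup\vp<1$,
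\begin{equation}\label{eq:u}
u(x,y)\asymp p(x,y)\asymp 1\wedge\big(\s\k(w_x,w_y)/|x-y|^d\big)^\a .
\end{equation}
For a finite configuration $A$, let $H(A)$ be the sum of $u$ over its unordered pairs, and let $\LL:=\sum_{k\ge0}\nu^{\otimes k}/k!$. The Mecke formula gives $e^{nP_n(z)}=\int z^{|A|}e^{-H(A)}\LL(\d A)$. If a random configuration $Y$ has $\LL$-density $g_Y$, then by Jensen's inequality
\begin{equation}\label{eq:var}
\log\int e^{\Phi}\,\d\LL\ge\E[\Phi(Y)-\log g_Y(Y)],
\end{equation}
with equality when $g_Y$ is proportional to $e^\Phi$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item Let $0<v_0<\dots<v_k<v_{k+1}=\infty$, $z_j:=z\P(W<v_{j+1})$ and $V_j:=\s v_j^{1+a}$. Then
\[
P_n(z)\le z\P(W<v_0)+\sum_{j=0}^k\min\big\{z_j,\ CV_j^{-1}\log^2(e+z_jV_j)\big\}.
\]
\item For $r>0$ and $F(w)>0$, we have $P_n(z)\ge r\log(ezF(w)/r)-Cr^2\s w^{1+a}$. The same bound per unit volume holds for configurations confined to a given region and to weights at most $w$.
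\end{enumerate}
\end{lemma}
\begin{proof}
Since $u\ge0$, we may drop the interactions between weight classes. Dropping all interactions within class $[v_j,v_{j+1})$ gives the bound $z_j$. Alternatively, keep only those within cubes of volume of order $V_j$, where $u\ge c$. Each cube contributes a factor of at most $\sum_m(Cz_jV_j)^me^{-cm(m-1)}/m!\le\exp(C\log^2(e+z_jV_j))$. For part 2, apply \eqref{eq:var} to a Poisson process of spatial intensity $r$ whose weights are conditioned to be at most $w$.
\end{proof}

In each example, $B$ is a sufficiently large constant.

\subsection{Polynomial left tails}
Let $F(w)\asymp w^\rho$ as $w\downarrow0$, with $\rho>0$. Put $w_*:=\s^{-1/(1+a)}$ and $z_\pm:=B^{\pm1}w_*^{-\rho}$, so that $\ell\asymp\log\s$. Part 1 of Lemma~\ref{lem:P}, with $v_j=2^jw_*$ and $v_k\asymp1$, gives
\[
P_n(z_-)\le C/B+C\sum_{j\ge0}\min\{2^{j\rho}/B,\ (1+j)^22^{-j(1+a)}\},
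\]
which tends to zero as $B\to\infty$. Part 2 with $r=1$ and $w=w_*$ gives $P_n(z_+)\ge\log B-C$. This proves \ref{A1}.

For \ref{A2}, let $w_1$ be a large multiple of $w_*$ and let $w_0:=w_*e^{-\sqrt{\log\s}}$, so that $\e\asymp e^{-\rho\sqrt{\log\s}}$. With $\bw:=w_*^{(1-s)/\a}$, we have $M=w_*^{-as}\s^{o(1)}$, $F(\bw)\asymp w_*^{\rho(1-s)/\a}$ and $w_0/\bw\le w_*^{1-1/\a}$. Thus \ref{A3} holds for small $s>0$. Finally, $h(w)\asymp w$ on $(0,1]$ gives $\mu\asymp\s^{-\rho}$, and \ref{A4} follows.

\subsection{Stretched exponential left tails}
Let $\log(1/F(w))\asymp w^{-\rho}$ as $w\downarrow0$. Put $w_*:=\s^{-1/(1+a+2\rho)}$, so that $\s w_*^{1+a}=w_*^{-2\rho}$, and let $\log z_\pm:=B^{\pm1}w_*^{-\rho}$. Lemma~\ref{lem:P} with $k=0$ and $v_0=w_*$ gives $P_n(z_-)\le o(1)+C/B^2$. With $r=w_*^\rho$ and $w=w_*$, it gives $P_n(z_+)\ge B-C$. This proves \ref{A1}.

Choose $w_0$ as a small and $w_1$ as a large multiple of $w_*$, so that $\e\le e^{-\ell}$ and $F(w_1)\ge z_-^{-1/2}$. Then \ref{A2} holds. With $\bw:=\s^{-s}$ for small $s>0$, both $M$ and $\ell$ grow like positive powers of $\s$, while $F(\bw)$ decays faster than any power. This gives \ref{A3}. Taking $w=\s^{-1/(1+\rho)}$ in $\mu\ge F(w)e^{-C\s w}$ yields $\log(1/\mu)\le C\s^{\rho/(1+\rho)}=o(\s w_0)$, and hence \ref{A4}.

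\subsection{Lower-bounded weights}
Let $W\ge1$, which includes the unweighted RCM. Take $w_0=\bw=1$, a constant $w_1$ with $F(w_1)>0$, and $\log z_\pm:=B^{\pm1}\sqrt\s$. Lemma~\ref{lem:P} with $k=0$, $v_0=1$, and with $r=\s^{-1/2}$, $w=w_1$, gives \ref{A1}. Since $\e=0$ and $M\asymp\ell\asymp\sqrt\s$, also \ref{A2} and \ref{A3} hold.

\section{Proofs}\label{sec:proofs}

We first pass to a Gibbs point process. For a configuration $A$, put
\[
\psi_A(y):=\sum_{x\in A}u(x,y),\qquad q_A:=e^{-\psi_A},\qquad Q(A):=\int q_A\,\d\nu,\qquad H(A,A'):=\sum_{y\in A'}\psi_A(y).
\]
Let $z=e^\theta-1$. Expanding $(1+z)^{D_n}$ over sets of isolated nodes, the Mecke formula gives
\begin{equation}\label{eq:Z}
e^{n\Pi_n(z)}:=e^n\,\E[(1+z)^{D_n}]=\int z^{|A|}e^{-H(A)+Q(A)}\LL(\d A).
\end{equation}
Thus $\Pi(z):=\lim_n\Pi_n(z)=1+\La(\theta)$ is convex in $\log z$, and $\Pi_n\ge1\vee P_n$. The same computation has a probabilistic meaning. Tilt the graph by $e^{\theta D_n}$ and \emph{mark} each isolated node independently with probability $z/(1+z)$. Then the set $A$ of marked nodes has density proportional to the integrand in \eqref{eq:Z}, and given $A$ the unmarked nodes are Poisson with intensity $q_A\nu$.

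Divide $\T_n$ into $L^d$ cubic \emph{cells} of volume $N\in(2^{-d}\s w_0,\s w_0]$, where $L$ is a power of two. By \ref{A1} and \ref{A3}, we have $\ell\ge\tau\log\s$ and $c\ell\s^\tau\le N\le\s$. For a set of cells $U$, we write $\#U$ for its cardinality, $|U|$ for its volume and $\int_U$ for the $\nu$-integral over $U\times(0,\infty)$. A point is \emph{light} if its weight is below $w_0$.

Fix a small $\de\in(0,1/4)$ and put $\eta:=e^{-c_1N}$, where $c_1=c_1(\de)\in(0,1)$ is chosen later. The constants $c,C$ do not depend on $\de$. Terms $o(1)$ refer to $\s\to\infty$ at fixed $\de$, uniformly in $z\le z_+$. Define
\[
s_x:=\Big(\frac{\s\k(w_x,1)}N\Big)^\a,\qquad s_j(A):=\sum_{x\in A\text{ in cell }j}s_x,\qquad S(A):=\sum_j(1+s_j(A))^{1+1/a}\one\{s_j(A)>C_1\de\},
\]
where $C_1$ is the constant in \eqref{eq:dil} below and $C_1\de<1$. Non-light points have $s_x\ge1$, so there are at most $S(A)$ of them.

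For $\zeta\in[0,1]$ and $t\ge0$, let $Y(z,\zeta,t)$ be the random configuration with density
\[
e^{-n\pi(z,\zeta,t)}\,z^{|A|}\exp\big(-H(A)+\zeta Q(A)-tS(A)\big),
\]
where $\pi$ normalizes. Adding a point multiplies this density by at most $z$, so $Y(z,\zeta,t)$ is dominated by a Poisson process of intensity $z\nu$. For a random configuration $Y$, put
\[
f_z(Y):=\tfrac1n\E\big[|Y|\log z-H(Y)-\log g_Y(Y)\big],\qquad b(Y):=\tfrac1n\E[Q(Y)],\qquad \lambda(Y):=\tfrac1n\E|Y| .
\]
By \eqref{eq:var}, applied in the last case with $e^{\Phi(A)}=\lambda(Y)^{|A|}$,
\begin{equation}\label{eq:f}
f_z(Y)+b(Y)\le\Pi_n(z),\qquad f_z(Y)\le P_n(z),\qquad f_z(Y)\le\lambda(Y)\log(ez/\lambda(Y)).
\end{equation}

For $z\le z_+$, we define one reference process for each phase.
\begin{itemize}
\item Let $\hat z:=z\vee z_-$, let $\zeta$ minimize $\pi(\hat z,\zeta,0)+(1-\zeta)\de$ over $[0,1]$, and call the minimum $p_1$. Put $Y_1:=Y(\hat z,\zeta,0)$. Since $\partial_\zeta\pi=b$, in each of the cases $\zeta=0$, $0<\zeta<1$ and $\zeta=1$ we get
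\begin{equation}\label{eq:p1}
\zeta b(Y_1)\le\de,\qquad p_1=f_{\hat z}(Y_1)+\min\{b(Y_1),\de\}.
\end{equation}
\item Put $Y_2:=Y(z,1,t)$, where $t=0$ if this gives $\E[S(Y_2)]\le\eta L^d$, and otherwise $t>0$ is chosen to give equality. Then
\begin{equation}\label{eq:p2}
\lambda(Y_2)\le\e+\eta,\qquad p_2:=\pi(z,1,t)+t\eta/N=f_z(Y_2)+b(Y_2).
\end{equation}
\end{itemize}
The numbers $p_1,p_2$ play the role of Zahradn\'ik's metastable free energies~\cite{Zah}, but are defined without truncated contour models. The theorem follows from two propositions and Lemma~\ref{lem:cond} below.

\begin{prop}[Two phases suffice]\label{pr:two}
For every small $\de$ there is $c_1$ such that, for large $\s$ and all $z\le z_+$, one can assign to each configuration $A$ disjoint sets of cells $\Ga$ and $U$ with the following properties.
\begin{enumerate}
\item Every cell outside $U$ that touches $U$ lies in $\Ga$. Moreover, $\int_Uq_A\le\de|U|$, and $A$ has at most $\eta n+\s^2\#\Ga$ non-light points outside $U$.
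\item For $m\ge0$, the configurations with $\#\Ga=m$ contribute at most $2\exp(n\max\{p_1,p_2\}-m)$ to \eqref{eq:Z}.
\end{enumerate}
In particular, $\Pi_n(z)\le\max\{p_1,p_2\}+2/n$.
\end{prop}

\begin{prop}[Light nodes are Poissonian]\label{pr:poi}
Assume also \ref{A4}, and define $\Pi^{\rm light}_n(z)$ by restricting the integral in \eqref{eq:Z} to configurations of light points. Then $\Pi_n^{\rm light}(z)=1+(1+o(1))z\mu$, uniformly in $z\le ez_+$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part 1.} We have $f_{z'}(Y)=f_z(Y)+\lambda(Y)\log(z'/z)$. Hence, by \eqref{eq:f}, if $f_z(Y)+b(Y)\to\Pi(z)$ along a sequence of volumes, then every limit point of $\lambda(Y)$ is a subgradient at $z$ of $\Pi$, viewed as a function of $\log z$.

Call $z\le z_+$ \emph{gaseous} if $\limsup_np_2=\Pi(z)$. At such a $z$ there is a subgradient of size at most $\e+\eta=o(1/\ell)$, and \eqref{eq:f} gives $\Pi(z)\le1+o(1)$.

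If $z$ is not gaseous, then $\liminf_np_1\ge\Pi(z)\ge1$ by Proposition~\ref{pr:two}. So $f_{\hat z}(Y_1)\ge3/4$ for large $n$. By \eqref{eq:f} and \ref{A1}, this forces $z=\hat z>z_-$ and $\lambda(Y_1)\ge1/(4\ell)$. By \eqref{eq:p1}, $f_z(Y_1)+b(Y_1)\to\Pi(z)$, so there is a subgradient of size at least $1/(4\ell)$.

By convexity, every gaseous value is smaller than every non-gaseous one. Let $z_c\ge z_-$ be the supremum of the gaseous values. As $\Pi(z_c)\le1+o(1)$ and $\Pi(z_+)\ge2$, we have $z_c<z_+$. The left derivative at $z_c$ is thus at most $\e+\eta$, and the right derivative is at least $1/(4\ell)$. With $\theta_c:=\log(1+z_c)$, passing to the variable $\theta$ multiplies both by $1+1/z_c$. This proves part 1. The point $\theta_c$ is characterized by $y_-<1/(8\ell)<y_+$, so it does not depend on $\de$.

\textbf{Part 2.} Consider the integral \eqref{eq:Z} with fugacity $z'\le ez_+$ for light points and $\eta$ for the others. Removing points increases $-H+Q$, so this integral is at most $\exp(n\Pi_n^{\rm light}(z')+n\eta)$. The non-light points of $Y_2$ have density at most $\eta/N$, and $\log(z'/\eta)\le CN$. Therefore \eqref{eq:var} gives
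\[
p_2+\lambda(Y_2)\log(z'/z)\le\Pi_n^{\rm light}(z')+C\eta ,
\]
where $\eta=o(\mu)$ by \ref{A4}. Also $\Pi_n\ge\Pi_n^{\rm light}$. Taking $z'=z<z_c$ and using Proposition~\ref{pr:poi}, we find
\begin{equation}\label{eq:La}
\La(\theta)=(e^\theta-1)\mu+o(e^\theta\mu)\qquad\text{uniformly in }0\le\theta\le\theta_c .
\end{equation}
For $1\le z<z_c$ and $z'=e^sz$, the subgradient $\lambda$ found in part 1 satisfies $s\lambda\le(e^s-1+o(1))z\mu$ for all $|s|\le1$. Hence $\lambda=(1+o(1))z\mu$, and letting $z\uparrow z_c$ gives the formula for $y_-$. For $y\le y_-$, the supremum defining $I(y)$ is attained in $[0,\theta_c]$. The formula for $I$ now follows from \eqref{eq:La}, with $\theta=\theta_c\wedge\log(y/\mu)$ for the lower bound.

\textbf{Part 3.} Take $\de\le\xi$ and $z=z_c$, so that $p_1,p_2\le\Pi_n(z)$. For each $s>0$, the following events have exponentially small probability in $n$ under the tilted and marked law:
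\begin{itemize}
\item $\#\Ga\ge sn$, by Proposition~\ref{pr:two};
\item $U$ contains more than $\de|U|+sn$ unmarked nodes, since $\int_Uq_A\le\de|U|$;
\item there are more than $(\e+s)n$ light marked nodes, by Poisson domination;
\item more than $\xi^2n/(4\ell)$ marked nodes have weight above $w_0\s^\xi$, by Lemma~\ref{lem:cond} and \ref{A2};
\item $D_n\ge yn$ and more than $\xi D_n/4$ isolated nodes are unmarked, since $z_c\ge\s^\tau$.
\end{itemize}
For large $\s$ we have $y\in[y_-,y_+]$, so $\P(D_n\ge yn)=e^{-\theta_cyn+o(n)}\E[e^{\theta_cD_n}]$. The conditional law thus has density at most $e^{o(n)}$ with respect to the tilted law, and the five events remain unlikely under it. This persists if $s\to0$ slowly with $n$.

Outside these events, $U$ has surface area $o(n)$. It contains at most $\xi|U|+o(n)$ non-isolated nodes, because these are unmarked. The number of isolated nodes outside $U\times[w_0,w_0\s^\xi]$ is at most $\xi D_n/4+\xi^2n/(4\ell)+(\e+\eta)n+o(n)\le\xi D_n$.
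\end{proof}

\subsection{Supporting results}

The first lemma bounds a partition function in a region of arbitrary shape, by gluing its configurations into an independent sample of a reference process. Only first moments of that process enter the cost of gluing, which is why we need not know its structure.

\begin{lemma}[Gluing]\label{lem:glue}
Let $Y=Y(z,\zeta,t)$, let $U$ be a set of cells and let $Y':=Y\cap U^c$. Put
\[
\mathcal R(A):=-tS(A)-\E[H(A,Y')]+\zeta\int_Uq_A\,\E[q_{Y'}]-\zeta\int_{U^c}(1-q_A)\,\E[q_Y].
\]
Then $\int_{A\subseteq U}z^{|A|}e^{-H(A)+\mathcal R(A)}\LL(\d A)\le e^{\pi(z,\zeta,t)|U|}$.
\end{lemma}
\begin{proof}
The measure $\LL$ is a product over cells, and the law of $Y$ is invariant under the $L^d$ lattice translations. Shearer's inequality~\cite{CGFS} says that, if a family of sets covers each coordinate exactly $k$ times, then the entropies of the corresponding marginals sum to at least $k$ times the total entropy. The translates of $U^c$ cover each cell exactly $\#U^c$ times, and each pair of cells at most that often. As $u\ge0$, it follows that
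\[
\E\big[|Y'|\log z-H(Y')-\log g_{Y'}(Y')\big]\ge f_z(Y)|U^c| .
\]
In the integral defining $e^{n\pi}$, fix the part $A$ in $U$ and apply \eqref{eq:var} with $Y'$ to the part in $U^c$. This gives
\[
e^{n\pi}\ge\int_{A\subseteq U}z^{|A|}\exp\Big(-H(A)-tS(A)-\E[H(A,Y')]+\zeta\int q_A\E[q_{Y'}]\,\d\nu+f_z(Y)|U^c|-t\E[S(Y')]\Big)\LL(\d A).
\]
Since $q_{Y'}\ge q_Y$, we have $\int_{U^c}q_A\E[q_{Y'}]\ge b(Y)|U^c|-\int_{U^c}(1-q_A)\E[q_Y]$. By invariance and the equality case of \eqref{eq:var}, $(f_z(Y)+\zeta b(Y))|U^c|-t\E[S(Y')]=\pi|U^c|$. The claim follows.
\end{proof}

Next, we show that $Y_1$ has few points of weight much larger than $w_0$. We will often use that
\begin{equation}\label{eq:k}
(v'/v)^{a\wedge1}\le\k(w,v')/\k(w,v)\le(v'/v)^{a\vee1}\qquad\text{for }v\le v'.
\end{equation}

\begin{lemma}[Weights in the condensate]\label{lem:cond}
Let $Y=Y(z,\zeta,0)$ with $z\in[z_-,z_+]$, and write its intensity as $\lambda(w)\,\d x\,F(\d w)$.
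\begin{enumerate}
\item For $w\in[w_0,\s]$, we have $\log\E\exp(\#\{x\in Y:w_x\ge w\})\le C\ell n/(\s w^{1+a})$.
\item We have $\int\lambda(w)(1\vee w/w_0)^\beta F(\d w)\le\s^{o(1)}/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition the torus into cubes of volume of order $\s w^{1+a}$. Given all other points, the probability that a cube holds $k$ points of weight at least $w$ is at most $(z\s^C)^ke^{-ck(k-1)}$. This is below $e^{-2k}$ for $k\ge C\ell$. The conditional exponential moment of each count is thus at most $e^{C\ell}$, which proves part 1. With Jensen's inequality and \ref{A2}, we get $\lambda(Y)\le\e+C\ell/(\s w_0^{1+a})\le\s^{o(1)}/\ell$.

By \ref{A2}, we have $w_1\le w_0\s^{o(1)}$ and $\ell_1:=\log(z_-F(w_1))\ge\ell\s^{-o(1)}$. Fix $s\in(0,1)$ and put $w_2:=w_1\s^s$. Since $s$ is arbitrary and $\E[W^\beta]<\infty$, it suffices to prove that $\lambda(w)\le e^{-c\log^2\s}$ for $w\ge w_2$.

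Given $Y$, let $Y^*$ be Poisson with intensity $\zeta q_Y\nu$, and put $Z:=Y\cup Y^*$. The pair $(Y,Y^*)$ has density proportional to $z^{|A|}\zeta^{|A'|}e^{-H(A)-H(A,A')}$, so $\lambda(w_x)=z\E[e^{-\psi_Z(x)}]$. Let $x$ have weight $w_2$ and put
\[
v:=\s\k(w_2,w_0)\ge\ell^2\s^{as-o(1)},\qquad \Omega:=\{y:|B_{|x-y|}|\le\s\k(w_2,w_y\vee w_0)\}.
\]
We bound the probability of $\mathcal E:=\{\psi_Z(x)\le\ell\log\s\}$ given both processes outside $\Omega$. We may assume that $\psi_{Z\setminus\Omega}(x)\le\ell\log\s$.

Non-light points $y\in\Omega$ have $u(x,y)\ge c$, so on $\mathcal E$ there are at most $C\ell\log\s$ of them. Since $\nu(\Omega)\le\s^C$, the unnormalized conditional weight of $\mathcal E$ is at most $\exp(2\e v+C\ell^2\log\s)=e^{o(v)}$.

To bound the normalization from below, keep only points $x'$ of $Y$ that have weight at most $w_1$ and lie in the ball of volume $2^{-d}v$ around $x$. For $y\notin\Omega$ we have $|x'-y|\ge|x-y|/2$. Hence \eqref{eq:u} and \eqref{eq:k} give $\psi_{Z\setminus\Omega}(x')\le C\s^{-s(a\wedge1)}\ell\log\s=o(\ell_1)$. Apply part 2 of Lemma~\ref{lem:P} with fugacity $ze^{-o(\ell_1)}$ and with $r$ a small multiple of $1/\ell_1$. As $\s w_1^{1+a}\le C\ell_1^2$, the normalization is at least $e^{cv}$.

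Thus $\P(\mathcal E)\le e^{-cv}$. By \eqref{eq:u}, raising the weight of $x$ lowers $\psi_Z(x)$ by at most a constant factor. So $\lambda(w)\le z(e^{-cv}+e^{-c\ell\log\s})\le e^{-c\log^2\s}$ for all $w\ge w_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Tile all but a volume $o(n)$ of $\T_n$ by cubes of volume $v$. Let $D'$ count the nodes in these cubes that have no neighbor in their own cube, and let $v\La_v$ be the cumulant generating function of the count in one cube. Since $D_n$ is at most $D'$ plus the number of nodes outside the cubes, $\limsup_nn^{-1}\log\E[e^{\theta D_n}]\le\La_v(\theta)$.

Let $\P'$ be the law tilted by $e^{\theta D'}$. Under $\P'$ the cubes are independent, and the node intensity is at most $e^\theta\nu$, because adding a node raises $D'$ by at most one. Counting edges that leave a cube gives $\E'[(D'-D_n)_+]\le e^{2\theta}r_vn$, where $r_v\to0$ as $v\to\infty$ because $\E[h(W)]<\infty$. By Jensen's inequality, $\liminf_nn^{-1}\log\E[e^{\theta D_n}]\ge\La_v(\theta)-\theta e^{2\theta}r_v$. So $\La$ exists and $\La\le\La_v$.

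The upper bound on $\P(D_n\ge yn)$ is Markov's inequality. For the lower bound, let $y'>y$. For large $v$, choose $\theta\ge0$ with $\La_v'(\theta)=y'$. By Lemma~\ref{lem:P} and $\Pi_n\ge P_n$, the function $\La$ is superlinear. Hence $\theta$ stays bounded as $v\to\infty$, and $I$ is finite and continuous. Under $\P'$, we have $D'/n\to y'$ in probability, and $\P'(D_n\ge yn)\ge1/2$ for large $v$ and $n$. Undoing the tilt gives $\liminf_nn^{-1}\log\P(D_n\ge yn)\ge\La_v(\theta)-\theta y'\ge-I(y')$. Let $y'\downarrow y$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:two}}

Identify the cells with $(\Z/L\Z)^d$, with the maximum distance $|i-j|$. Cells are adjacent if their distance is one. Put $J(i):=(1+|i|)^{-d\a}$ and $\chi(w):=(1\vee w)^\beta$. For a point $x$ in cell $j$ and a test weight $v$, define
\[
g^v_x(i):=1\wedge\big((\s\k(w_x,v)/N)^\a J(i-j)\big),\qquad G^v_A:=\sum_{x\in A}g_x^v .
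\]
For $y$ in cell $i$, \eqref{eq:u} gives $\psi_A(y)\ge cG_A^{w_y}(i)$. If $A$ has no point in or adjacent to cell $i$, then also $\psi_A(y)\le CG^{w_y}_A(i)$. The field $G_A^v$ increases with $v$, satisfies $G_A^v\le\chi(v)G^1_A$, and changes by a factor of at most $2^{d\a}$ between adjacent cells. Since $J$ is summable and $J*J\le CJ$, we also have $J*G_A^v\le CG_A^v$.

Fix $A$ and let $K:=\log^2\s$. Call cell $i$ \emph{dilute} if the $\nu$-average of $1-q_A$ over $i\times[1,\infty)$ is at most $\de$. Then $1-e^{-cG^1_A(i)}\le\de$, so
\begin{equation}\label{eq:dil}
s_i(A)\le G^1_A(i)\le C_1\de<1 .
\end{equation}
Call $i$ \emph{dense} if $G^{\bw}_A(i)\ge K$, and \emph{mixed} if it is neither dilute nor dense. For large $\s$, a dense cell is neither dilute nor adjacent to a dilute cell.

\medskip\noindent\textbf{Step 1: Selection of contours.}
A \emph{contour} is a connected component of mixed cells. It is \emph{large} if its diameter is at least $L/4$. Any other contour lifts to $\Z^d$, and its \emph{hull} is its union with the finite components of its complement. Hulls are nested or disjoint. For $d\ge2$, the cells outside a hull that are adjacent to it form a connected set. This is the boundary-connectivity lemma of~\cite{Tim}, applied to our adjacency graph, whose cycles are generated by triangles. These cells are therefore all dense or all dilute, which we call the \emph{type} of the hull.

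Specifying every contour would cost too much entropy, so we specify only those that are cheap to locate. Grouping distant contours to handle long-range interactions is an idea of Fr\"ohlich and Spencer~\cite{FS}, see also~\cite{ABEH}. Fix a cell $o$. A family of contours with union $\Ga$ is \emph{admissible} if
\begin{itemize}
\item it contains all large contours, and no member lies in the hull of a non-member;
\item there is a tree with vertex set $\Ga\cup\{o\}$ whose cost $\sum_{\text{edges }ij}\log(1+|i-j|)$ is at most $2c_1N\#\Ga$.
\end{itemize}
The large contours form an admissible family, since each has at least $L/4$ cells and can be joined directly to $o$. By a fixed rule, choose an admissible family that is maximal under inclusion, and let $\Ga$ be its union.

Call the maximal hulls of unchosen contours \emph{islands}, and let $E$ be their union. Islands avoid $\Ga$, and the cells surrounding an island lie outside $E$. Let $U$ consist of the dense cells outside $E$ and the islands of dense type. Define $O$ in the same way with dilute in place of dense. Then $U,\Ga,O$ partition the torus, and $U$ is not adjacent to $O$. Put $\omega(i):=(2+m)^{d\a(1+1/a)}$ if $i$ lies in an island whose contour has $m$ cells, and $\omega(i):=0$ outside $E$.

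A \emph{Whitney cube} is a maximal dyadic cube of cells whose distance to $\Ga\cup\{o\}$ is at least its side length. If $o\notin\Ga$, we also count $\{o\}$ as one. These cubes partition $\Ga^c$, and each lies in $U$ or in $O$. Each has distance at most three times its side length from $\Ga\cup\{o\}$. We claim that every Whitney cube $B$ satisfies
\begin{equation}\label{eq:wh}
\sum_{i\in B}\omega(i)\le\eta\,\#B .
\end{equation}
Suppose not. A contour of size $m$ has at most $m^d$ cells in its hull, and $\sum_{m\ge1}(2+m)^{-2}<1$. So, for some $m$, the number $k$ of islands that meet $B$ and have contour size $m$ satisfies $k(2+m)^C>\eta\,\#B$. Pick a cell of $B$ in each of these islands, and order these cells along a Hamiltonian path of $B$. Each is within distance $m$ of its contour. We can thus join the $k$ contours to $\Ga\cup\{o\}$ by a chain of $k$ edges of total length at most $5\#B+2mk$. By concavity, this chain and spanning trees of the contours cost at most
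\[
k\log(1+2m+5\#B/k)+km\log2\le km\big(C+\log(1/\eta)\big)\le2c_1Nkm .
\]
Adding these contours gives a larger admissible family, a contradiction.

If $B\subseteq O$ and $j\notin O$, or $B\subseteq U$ and $j\notin U$, then every path from $B$ to $j$ meets $\Ga$. Hence $J(\cdot-j)$ varies by a bounded factor on $B$. So \eqref{eq:wh} yields, for $V\in\{U,O\}$,
\begin{equation}\label{eq:sparse}
\sum_{i\in V}\omega(i)\phi(i)\le C\eta\sum_{i\in V}\phi(i)
\end{equation}
whenever $\phi$ is constant, a sum of functions $J(\cdot-j)$ with $j\notin V$, or one of $G^v_{A'}$ and $1\wedge G_{A'}^v$ with $A'$ outside $V$.

Consider an island in $O$ with contour size $m$. All its cells are within distance $m$ of a single dilute cell, where $G^1_A<1$. Its points therefore satisfy $\sum s_x\le(1+m)^{d\a}$. Together with \eqref{eq:dil}, \eqref{eq:wh} and \eqref{eq:sparse}, this gives $s_j(A)\le C_1\de+\omega(j)$ on $O$, and
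\begin{equation}\label{eq:O}
S(A\cap O)\le\eta\,\#O,\qquad \sum_{j\in O}s_j(A)J(i-j)\le C\de\sum_{j\in O}J(i-j)\quad\text{for }i\notin O .
\end{equation}
In a dense cell, $q_A(y)\le e^{-cK}$ whenever $w_y\ge\bw$. By \ref{A3} and \eqref{eq:wh},
\begin{equation}\label{eq:U}
\int_Uq_A\le\big(\P(W<\bw)+e^{-cK}+\eta\big)|U|\le\de|U| .
\end{equation}

\medskip\noindent\textbf{Step 2: Erasing points near $\Ga$.}
Let $R\ge1$ be a constant, fixed in Step 3, and put $g_0:=\bw^{a\a}(1+R)^{-d\a}$. Let $\Omega_0$ be the set of points $x$ such that either the cell of $x$ is within distance $R$ of $\Ga$, or $g_x^{\bw}(i)\ge g_0$ for some $i\in\Ga$. Split $A$ into
\[
A_0:=A\cap\Omega_0,\qquad A_1:=(A\cap U)\setminus\Omega_0,\qquad A_2:=(A\cap O)\setminus\Omega_0 .
\]
For given $(\Ga,U)$ the three regions are deterministic, so $\LL$ factorizes over them.

Every non-light point of $\Omega_0$ satisfies the second condition, since $\s\k(w_0,\bw)\ge N\bw^a$. For $i\in\Ga$, the set $\{x:g^{\bw}_x(i)\ge g_0\}$ has $\nu$-measure at most $\s^C$. Because $i$ is not dense, it contains at most $K/g_0\le CKN/(M\ell)\le\s^2$ points of $A$. With \eqref{eq:O} and \eqref{eq:U}, this proves part 1 of the proposition. It also shows that the integral of $z^{|A_0|}$ over all possible $A_0$ is at most
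\begin{equation}\label{eq:A0}
\exp\big(C(\e N+K\ell/g_0)\#\Ga\big)=\exp\big(o(N)\#\Ga\big).
\end{equation}

\medskip\noindent\textbf{Step 3: The gain from separating the phases.}
Let $A^*:=A\setminus O$ and define
\[
\Delta:=\int_{U^c}(q_{A_2}-q_A),\qquad X:=\sum_{i\notin U}\big(1\wedge G^1_{A^*}(i)\big),\qquad \Per:=\sum_{i\notin U}\sum_{j\in U}J(i-j).
\]
We claim that
\begin{equation}\label{eq:gain}
\Delta\ge c\de N\#\Ga,\qquad \Delta\ge cNX,\qquad X\ge c\,\Per .
\end{equation}
Let $i\in\Ga$. The average of $1-q_{A_2}$ over $i\times[1,\infty)$ is at most
\[
C\sum_{j\in O,\ |i-j|>R}(C_1\de+\omega(j))J(i-j)\le C(\de R^{d-d\a}+\eta).
\]
This is at most $\de/2$ for a suitable $R$, independent of $\de$, and large $\s$. As $i$ is not dilute, the first inequality follows.

Thus $q_{A_2}$ has average at least $1-\de$ over $i\times[1,\infty)$ for every $i\in U^c\setminus E$. On this set, $q_{A_2}-q_A\ge q_{A_2}(1-e^{-cG^1_{A^*}(i)})$. By \eqref{eq:sparse}, the cells of $E$ contribute at most half of $X$. This gives the second inequality.

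Finally, \eqref{eq:O} gives $G^1_{A^*}\ge K-C\de\ge1$ on $U\setminus E$. For $i\notin U$, we obtain from \eqref{eq:sparse} that
\[
G^1_{A^*}(i)\ge c(J*G^1_{A^*})(i)\ge c\sum_{j\in U\setminus E}J(i-j)\ge c\sum_{j\in U}J(i-j).
\]
The right-hand side is bounded, so the third inequality follows.

\medskip\noindent\textbf{Step 4: The cost of gluing.}
We glue $A_1$ to $Y_1':=Y_1\cap U^c$ and $A_2$ to $Y_2':=Y_2\cap U$. Let $\mathcal R_1$ and $\mathcal R_2$ be the functionals of Lemma~\ref{lem:glue} for $(Y_1,U)$ and $(Y_2,U^c)$. Write
\[
Q(A)=(1-\zeta)\int_Uq_A+\zeta\int_Uq_A+\int_{U^c}q_{A_2}-\Delta .
\]
Using $q_A\le q_{A_1}$, \eqref{eq:O} and \eqref{eq:U}, we get
\begin{equation}\label{eq:main}
Q(A)\le\mathcal R_1(A_1)+\mathcal R_2(A_2)+(1-\zeta)\de|U|+\frac{t\eta}N|U^c|-\Delta+\sum_{k=1}^6T_k,
\end{equation}
where
\begin{align*}
T_1&:=\E[H(A_1,Y_1')],&T_2&:=\int_Uq_A\,\E[1-q_{Y_1'}],&T_3&:=\zeta\int_{U^c}(1-q_{A_1})\,\E[q_{Y_1}],\\
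T_4&:=\E[H(A_2,Y_2')],&T_5&:=\int_{U^c}\E[1-q_{Y_2'}],&T_6&:=\int_U(1-q_{A_2}).
\end{align*}
We show that each $T_k$ is a small multiple of $NX$. Note that $A_1$ has no point in a cell adjacent to $U^c$, and $A_2$ has none in a cell adjacent to $U$.

\emph{The term $T_1$.} Let $x\in A_1$ and $i\notin U$. Some cell of $\Ga$ is at least as close to the cell of $x$ as $i$ is, so $g_x^{\bw}(i)<g_0\le1$. By \eqref{eq:k}, this implies $g^w_x(i)\le(1\vee w/w_0)^\beta(w_0/\bw)^{a\wedge1}g^{\bw}_x(i)$ for every $w$. Lemma~\ref{lem:cond} and \ref{A3} give
\[
T_1\le N\s^{-\tau+o(1)}\sum_{i\notin U}G^{\bw}_{A_1}(i).
\]
By \eqref{eq:sparse}, omitting $E$ reduces the sum by a factor of at most two. The remaining cells are not dense, so there $G^{\bw}_{A_1}\le K(1\wedge G^1_{A^*})$. Hence $T_1=o(N)X$.

\emph{The term $T_2$.} For $y$ in a cell $i\in U$,
\[
\E[1-q_{Y'_1}(y)]\le C\big(1+M'(w_y)\big)\sum_{j\notin U}J(i-j),\qquad M'(v):=N\int\lambda(w)\Big(\frac{\s\k(w,v)}N\Big)^\a F(\d w).
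\]
Indeed, bound the left-hand side by one if $i$ is adjacent to $U^c$, and by $\E[\psi_{Y_1'}(y)]$ otherwise. By Lemma~\ref{lem:cond} and \eqref{eq:k}, we have $M'(v)\le M\s^{o(1)}$ for $v\le\bw$, and $M'(v)\le\s^C\chi(v)$ for all $v$. Treat separately the weights below $\bw$, the other weights in dense cells, and the islands. With \eqref{eq:sparse} and \ref{A3}, this gives
\[
T_2\le CN\big(\P(W<\bw)M\s^{o(1)}+\s^C(e^{-cK}+\eta)\big)\Per=o(N)\Per .
\]

\emph{The term $T_3$.} For $y$ in a cell $i\notin U$, we have $1-q_{A_1}(y)\le C\chi(w_y)(1\wedge G^1_{A^*}(i))$. By translation invariance, $\zeta\E[q_{Y_1}(y)]$ is a function $\gamma(w_y)\in[0,1]$ of the weight alone, and $\E[\gamma(W)]\le\de$ by \eqref{eq:p1}. Hence
\[
T_3\le CNX\,\E[\chi(W)\gamma(W)]\le CNX\big(\sqrt\de+\E[\chi(W)\one\{\chi(W)>\de^{-1/2}\}]\big).
\]

\emph{The terms $T_4$ and $T_6$.} By \eqref{eq:O}, we have $\psi_{A_2}(y)\le C\de\chi(w_y)\sum_{j\notin U}J(i-j)$ for $y$ in a cell $i\in U$. So $T_6\le C\de N\Per$. Non-light points satisfy $\chi(w_y)\le s_y^{1+1/a}$. The expected sum of $\chi(w_y)$ over the points of $Y_2$ in one cell is therefore at most $\e N+\eta$, and $T_4=o(N)\Per$.

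\emph{The term $T_5$.} We have $\E[s_j(Y_2)]\le C_1\de+\eta$. Let $r\in(0,1)$, and let $y$ lie in a cell $i\notin U$ at Euclidean distance at least $rN^{1/d}$ from $U$. Then \eqref{eq:u} gives $\E[\psi_{Y_2'}(y)]\le C\de r^{-d\a}\chi(w_y)\sum_{j\in U}J(i-j)$. The rest of $U^c$ has volume at most $CrN\Per$. The choice $r=\de^{1/(1+d\a)}$ gives $T_5\le C\de^{1/(1+d\a)}N\Per$.

\medskip\noindent\textbf{Step 5: Summation.}
Take first $\de$ small and then $\s$ large. By \eqref{eq:gain}, we get $\sum_kT_k\le\Delta/2$. Insert \eqref{eq:main} into \eqref{eq:Z}, and use $H(A)\ge H(A_1)+H(A_2)$ and $z\le\hat z$. Integrate over $A_0$ with \eqref{eq:A0}, and over $A_1$ and $A_2$ with Lemma~\ref{lem:glue}. The configurations with a given pair $(\Ga,U)$ then contribute at most
\[
\exp\big(p_1|U|+p_2|U^c|-c\de N\#\Ga\big).
\]
It remains to count the pairs with $\#\Ga=m$. For $m=0$ there are two. For $m\ge1$, the set $\Ga\cup\{o\}$ is described by a rooted plane tree with at most $m$ edges and by the displacements along these edges. By the bound on the cost, the number of possible sets $\Ga$ is at most
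\[
C^me^{2(d+1)c_1Nm}\Big(\sum_{i\in\Z^d}(1+|i|)^{-d-1}\Big)^m .
\]
The set $U$ is a union of components of $\Ga^c$, of which there are at most $3^dm$. If $c_1$ is a sufficiently small multiple of $\de$ and $\s$ is large, part 2 follows. \qed

\subsection{Proof of Proposition~\ref{pr:poi}}

Put $V(A):=n-Q(A)=\int(1-q_A)\,\d\nu$ and $k_n(w_x):=V(\{x\})$. Then $k_n(w)\le\s h(w)$ and $k_n(w)\to\s h(w)$. For $w\le1$ and large $n$, we also have $k_n(w)\ge c\s w$.

\medskip\noindent\textbf{Lower bound.}
We have $V(A)\le\sum_{x\in A}\s h(w_x)$. Restrict to weights with $\s h(w)\le2\log(1/\mu)$. By \ref{A4} these are light, and any two of them satisfy $\s\k(w,w')\le C\log(1/\mu)$. Apply \eqref{eq:var} to the Poisson process with intensity $ze^{-\s h(w)}\nu$ on these weights. Its density $r$ satisfies $z(\mu-\mu^2)\le r\le e\e$. Since $\mu\to0$, we obtain from \ref{A4} that
\[
\Pi_n^{\rm light}(z)-1\ge r-Cr^2\log(1/\mu)\ge(1-o(1))z\mu .
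\]

\medskip\noindent\textbf{Upper bound.}
We use a greedy encoding in the spirit of Kleitman and Winston~\cite{KW}. Let $s:=\e^{c'}$ for a small constant $c'>0$. Given a configuration $A$ of light points, build $A'\subseteq A$ by adding points $x$ one at a time, as long as some point increases $V(A')$ by at least $(1-s)k_n(w_x)$. At the end, $V(A)\ge V(A')\ge(1-s)\sum_{x\in A'}k_n(w_x)$, and $A\setminus A'$ lies in
\[
\Omega(A'):=\Big\{x\text{ light}:\int p(x,y)(1-q_{A'}(y))\,\nu(\d y)>sk_n(w_x)\Big\}.
\]
Let $T:=Cs^{-1/(\a-1)}$ with $C$ large. Since $\E[W^{a\a}]<\infty$, the points $y$ with $w_y^a>T$ contribute at most $sk_n(w_x)/2$ to this integral. For a fixed weight $w_x$, the remaining part has integral at most $\s w_xTV(A')$ over the position of $x$. By Markov's inequality,
\[
z\,\nu(\Omega(A'))\le C\e Ts^{-1}V(A')\le sV(A')
\]
if $c'$ is small and $\s$ is large. Integrating first over $A\setminus A'$ and then over $A'$ gives
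\[
\Pi^{\rm light}_n(z)-1\le z\,\E\big[e^{-(1-s)^2k_n(W)}\big]\le z\,\E\big[e^{-k_n(W)}\big]^{1-2s}.
\]
As $n\to\infty$, the right-hand side tends to $z\mu^{1-2s}$, which is $(1+o(1))z\mu$ by \ref{A4}. \qed

\end{document}
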